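\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfH}{\mathsf H}
\newcommand{\tti}{\mathtt i}
\newcommand{\ttJ}{\mathtt J}
\newcommand{\gbar}{\bar{\mathfrak g}}
\newcommand{\tw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

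\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Rank one maps and flexibility]{Rank one maps and the flexibility of cominuscule Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a cominuscule variety. Robles, completing work of Robles and The, proved that the Schubert differential system of a Schubert class in $X$ is rigid exactly when part of a Lie algebra cohomology group vanishes, and that otherwise the system has nontrivial algebraic integrals. We give a short, self-contained proof of both halves of this theorem, by showing that rigidity and vanishing are each equivalent to the absence of rank one maps from the tableau of the system. The proof uses no moving frames, harmonic theory or case-by-case analysis.
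\end{abstract}
\maketitle

\section{Introduction}

Let $\xi_w$ be a Schubert class in a rational homogeneous variety $X=G/P$. A problem going back to Borel and Haefliger \cite{BH} is to decide which subvarieties represent $\xi_w$ or one of its multiples. For cominuscule $X$ these subvarieties are the integrals of a first order differential system, the \emph{Schur system} $\cR_w$. Inside it lies the \emph{Schubert system} $\cB_w$, which asks a submanifold to be tangent at each point to a translate of the Schubert variety. A system is \emph{rigid} when its only integrals are the translates themselves and their open subsets.

Robles and The \cite{RT} attached to $\cB_w$ a subspace $\cO_w$ of a Lie algebra cohomology group. The main theorem of Robles \cite[Theorem 4.1]{R} states that $\cB_w$ is rigid if and only if $\cO_w=0$, and that there are nontrivial algebraic integrals when $\cO_w\ne0$. The purpose of this paper is to give a simpler proof (Theorem \ref{T:main}).

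In the big cell $V\subset X$ the Schubert variety is a linear subspace $\fn$. The Levi subalgebra of $P$ acts linearly on $V$, and so induces a space of maps $A_w\subset\Hom(\fn,V/\fn)$, the \emph{tableau} of $\cB_w$. Everything depends on whether $A_w$ contains a map of rank one.

If it contains such a map $\ell\otimes v$, then the single formula \eqref{E:F} gives nontrivial algebraic integrals, and one of the monomials $\ell^2v$, $\ell^3v$ represents a nonzero element of $\cO_w$. If it does not, then the polynomial solutions of the linearized system form a finite dimensional space. A highest weight argument shows that they all come from the Lie algebra of $G$ (Proposition \ref{P:key}). Both rigidity and $\cO_w=0$ follow at once.

\subsection{History}
The two systems were introduced by Walters \cite{W} and Bryant \cite{B}. Hong treated the smooth Schubert varieties \cite{H1}, and many singular ones in Grassmannians \cite{H2}. For smooth Schubert varieties in other homogeneous spaces see \cite{HM,DL}.

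The implication from $\cO_w=0$ to rigidity is \cite[Theorem 5.38]{RT}. Its proof lifts $\cB_w$ to a frame bundle and analyzes the spectrum of a Kostant-type Laplacian. It rests on a description of $\fn$ that is checked there type by type, with a computer for $E_6$ and $E_7$. The converse in \cite{R} builds on that analysis. It has one construction for each of the two summands of $\cO_w$, and detects nontriviality through a harmonic normalization of the Maurer--Cartan form. Coskun and Robles \cite{CR} then showed, working through the list of classes with $\cO_w\neq0$, that every positive multiple of such a class has an irreducible representative. That refinement concerns the Schur system, and is not reproved here.

No result of \cite{RT,R,CR} is assumed in our proofs, but several ideas are borrowed. Hong \cite{H1,H2}, following Goncharov \cite{G}, studied $\cB_w$ through prolongation of its tableau. That a tableau without rank one elements has finite type is classical; see \cite{S} and \cite[Chapter V]{BCG}. Sweeping out an integral by translates of a Schubert divisor is the idea of \cite{R}; our sweep is the classical construction of a developable variety, cf.\ \cite{GH}. To my knowledge, the rank one criterion for rigidity and for the vanishing of $\cO_w$ is new, as is the argument for Proposition \ref{P:key}.

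\subsection{Contents}
Section \ref{S:classes} states the criterion in terms of roots, and Section \ref{S:review} fixes notation. The main theorem is proved in Section \ref{S:main}. The appendix gives uniform proofs of two facts from \cite{RT}. The first is needed only to define $\cO_w$ and compute with it. The second is needed only to pass from the Schubert system to the Schur system (Corollary \ref{C:Schur}).

\section{Rigid classes in terms of roots}\label{S:classes}

In the notation of Section \ref{S:review}, the class $\xi_w$ is determined by a set of roots $\Delta(w)\subset\Delta(\fg_1)$. For $\beta\in\fh^*$ put
\begin{equation}\label{E:D}
 D_\beta=\{\alpha\in\Delta(w)\mid \alpha+\beta\in\Delta(\fg_1)\setminus\Delta(w)\}.
\end{equation}
If $\beta$ is a root of $\fg_0$, then the root vector $e_{-\beta}$ induces a map $\fn\to V/\fn$ of rank $|D_\beta|$. So Lemma \ref{L:rank1} and Corollary \ref{C:Schur} give the following.

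\begin{theorem}
The class $\xi_w$ is Schur flexible if and only if $|D_\beta|=1$ for some root $\beta$ of $\fg_0$.
\end{theorem}

\begin{example}
For a Grassmannian, $\Delta(\fg_1)$ is a rectangle and $\Delta(w)$ is a Young diagram inside it. Adding a root of $\fg_0$ carries one row of the rectangle to another, or one column to another. Hence $\xi_w$ is Schur flexible exactly when two rows, or two columns, of the diagram differ in length by one. (Empty rows and columns count.) This agrees with \cite[Section 2]{R}.
\end{example}

\section{Review}\label{S:review}

\subsection{Notation and background}
Let $G$ be a connected complex simple Lie group, with Cartan, Borel and parabolic subgroups $H\subset B\subset P$. Let $\Delta=\Delta^+\sqcup\Delta^-$ be the roots, and fix root vectors $e_\alpha\in\fg_\alpha$. Let $\{Z_j\}\subset\fh$ be the basis dual to the simple roots $\{\alpha_j\}$. We assume that $P$ is the maximal parabolic of a cominuscule root $\alpha_\tti$. Thus the eigenspaces of $Z=Z_\tti$ give a grading
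\[
 \fg=\fg_{-1}\oplus\fg_0\oplus\fg_1,\qquad \fp=\fg_0\oplus\fg_1,
\]
in which $\fg_{\pm1}$ are abelian and are irreducible $\fg_0$--modules. Write $\Delta(\fg_k)$ for the roots of $\fg_k$, $G_0\subset P$ for the Levi subgroup, and $\fb_0=\fb\cap\fg_0$.

Put $V=\fg_{-1}$ and $o=P/P$. We identify $V$ with an open subset of $X$ by $x\mapsto\exp(x)\cdot o$. On it, $\exp V$ acts by translations and $G_0$ acts linearly. For $u\in\fg_0$ and $x\in V$ we write $ux=[u,x]$.

Schubert classes are indexed by the set $W^\fp$ of Weyl group elements $w$ for which $\Delta(w)=w\Delta^-\cap\Delta^+$ lies in $\Delta(\fg_1)$. Put
\[
 \fn=\fn_w=\bigoplus_{\alpha\in\Delta(w)}\fg_{-\alpha}\subset V,\qquad |w|=\dim\fn .
\]
Let $X_w$ be the closure of $\fn$ in $X$, and $\xi_w=[X_w]$. The $G$--translates of $X_w$ are the \emph{Schubert varieties of type $w$}. We exclude the identity and the longest element $w_0$ of $W^\fp$, so that $0\ne\fn\ne V$. The Borel subalgebra $\fb'\supset\fh$ with roots $w\Delta^+$ satisfies
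\begin{equation}\label{E:b'}
 \fb'\cap V=\fn,\qquad \fb'\cap\fg_0=\fb_0 .
\end{equation}
In particular, $\fb_0$ preserves $\fn$.

\subsection{The Schubert and Schur differential systems}
The orbit $B_w=G_0\cdot\fn\subset\Gr(|w|,V)$ is smooth and closed, because $\fb_0$ preserves $\fn$. Its tangent space at $\fn$ is the \emph{tableau}
\[
 A_w=\{\,y\mapsto uy \bmod\fn\ \mid\ u\in\fg_0\}\ \subset\ \Hom(\fn,V/\fn).
\]
Let $\bI_w\subset\tw^{|w|}V$ be the irreducible $\fg_0$--module with highest weight line $\tw^{|w|}\fn$, and let $R_w=\Gr(|w|,V)\cap\bP\bI_w\supset B_w$. The \emph{Schubert system} $\cB_w$ and the \emph{Schur system} $\cR_w$ are the homogeneous subbundles of $\Gr(|w|,TX)$ with fibres $B_w$ and $R_w$ over $o$.

An \emph{integral manifold} of either system is a complex submanifold whose tangent spaces belong to the system. For instance, $M\subset V$ is an integral manifold of $\cB_w$ if and only if $T_xM\in B_w$ for all $x\in M$. An \emph{integral variety} is a subvariety whose smooth locus is an integral manifold. A connected integral manifold, or an irreducible integral variety, is \emph{nontrivial} if it lies in no Schubert variety of type $w$.

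A system is \emph{rigid} if it has no nontrivial integral manifold. The class $\xi_w$ is \emph{Schubert rigid} (resp.\ \emph{Schur rigid}) if $\cB_w$ (resp.\ $\cR_w$) has no nontrivial integral variety. \emph{Flexible} means not rigid. By \cite{B,W}, the integral varieties of $\cR_w$ are exactly the subvarieties $Y$ with $[Y]\in\bZ\xi_w$; we use this only as motivation.

\subsection{Vector fields on the big cell}
For $\zeta=\zeta_{-1}+\zeta_0+\zeta_1\in\fg$, the vector field on $V$ with flow $\exp(-t\zeta)$ is
\begin{equation}\label{E:field}
 \hat\zeta(x)=-(e^{-\ad x}\zeta)_{-1}
 =-\zeta_{-1}+[x,\zeta_0]-\tfrac12[x,[x,\zeta_1]].
\end{equation}
The map $\zeta\mapsto\hat\zeta$ is a homomorphism of Lie algebras. Since $d_x\hat\zeta(y)=[y,\zeta_0-[x,\zeta_1]]$,
\begin{equation}\label{E:dzeta}
 \text{each derivative $d_x\hat\zeta:V\to V$ is the action of an element of $\fg_0$.}
\end{equation}

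Let $\fs\subset\fg$ be the subalgebra of those $\zeta$ for which $\hat\zeta$ is tangent to $\fn$. If $\fr\supset\fh$ is a subalgebra of $\fg$, then
\begin{equation}\label{E:tangent}
 \fr\cap V=\fn\quad\Longrightarrow\quad\fr\subset\fs .
\end{equation}
Indeed, \eqref{E:field} gives $\hat\zeta(x)\in\fr\cap V$ for $\zeta\in\fr$ and $x\in\fn$. In particular, $\fb'\subset\fs$.

Let $\cP$ be the space of polynomial maps $\fn\to V/\fn$. It is the quotient of the polynomial vector fields on $V$ by those tangent to $\fn$. The Lie bracket therefore makes it an $\fs$--module:
\begin{equation}\label{E:action}
 (\zeta\cdot f)(x)=d_xf\big(\hat\zeta(x)\big)-d_x\hat\zeta\big(f(x)\big).
\end{equation}
Here $x\in\fn$, so $d_x\hat\zeta$ preserves $\fn$ and acts on $V/\fn$. An element $y\in\fn$ acts by $-\partial_y$. The algebra $\fh$ acts diagonalizably, with $Z$ acting on homogeneous maps of degree $k$ by $k-1$. Elements of $\fs\cap\fg_1$ raise degree by one.

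Let $\bar\zeta\in\cP$ be the class of $\hat\zeta$, and let $\gbar\simeq\fg/\fs$ be the $\fs$--submodule of all $\bar\zeta$. It is graded, with $V/\fn$ in degree zero, $A_w$ in degree one, and \emph{nothing in degree three or more}.

\subsection{The obstruction space}
Let $\ttJ$ be the set of $j\ne\tti$ such that $e_{-\alpha_j}$ does not preserve $\fn$, and put $Z_w=\sum_{j\in\ttJ}Z_j$. A pair of subscripts will denote a $(Z,Z_w)$--eigenspace. The next statement is known (\cite[Proposition 3.9]{RT} and \cite[Section 4.1]{Rs}); we prove it in Appendix \ref{S:aJ}.

\begin{proposition}\label{P:aJ}
There is a unique integer $\sfa\ge0$ with $\Delta(w)=\{\alpha\in\Delta(\fg_1)\mid\alpha(Z_w)\le\sfa\}$. Moreover, $\fs$ equals $\fg_w:=\fn\oplus\fg_{0,\ge0}\oplus\fg_{1,\ge\sfa}$.
\end{proposition}

The obstruction space of \cite{RT,R} is
\[
 \cO_w=H^1_{1,\sfa-1}\oplus H^1_{2,2\sfa-1}\ \subset\ H^1=H^1(\fn,\fg/\fg_w).
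\]
(There $\fg/\fg_w$ is identified with the $\fh$--stable complement $\fg_w^\perp$.) Since $\fn$ is abelian, a cocycle $\fn\to\fg/\fg_w\simeq\gbar$ is a closed polynomial $1$--form on $\fn$ with values in $V/\fn$. So it equals $df$ for some $f\in\cP$. As $\gbar$ contains the constants, $df$ is a coboundary exactly when $f\in\gbar$. Thus, as $\fh$--modules,
\begin{equation}\label{E:H1}
 H^1\ \simeq\ \{f\in\cP\mid\partial_yf\in\gbar\text{ for all }y\in\fn\}\,/\,\gbar .
\end{equation}

\subsection{Rank one maps}
Let $\{x_\alpha\}\subset\fn^*$ be the basis dual to $\{e_{-\alpha}\mid\alpha\in\Delta(w)\}$.

\begin{lemma}\label{L:rank1}
If $A_w$ contains a map of rank one, then some root vector $u\in\fg_0$ induces the map $x_\gamma\otimes e_{-\delta}$, where $\gamma,\delta\in\Delta(\fg_1)$ satisfy $\gamma(Z_w)=\sfa$ and $\delta(Z_w)=\sfa+1$.
\end{lemma}

\begin{proof}
The rank one maps form a closed subvariety of $\bP A_w$, in which $B\cap G_0$ has a fixed point by Borel's theorem. The kernel and image of this map are $\fb_0$--stable. So, up to scale, it is $x_\gamma\otimes e_{-\delta}$ with $\gamma\in\Delta(w)$ and $\delta\notin\Delta(w)$. Having nonzero weight, it is induced by a root vector.

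The set $\Delta(w)$ contains the lowest weight of $\fg_1$ and omits the highest. Hence $\gamma+\alpha_j$ and $\delta-\alpha_k$ lie in $\Delta(\fg_1)$ for some $j,k\ne\tti$. Stability of the kernel gives $\gamma+\alpha_j\notin\Delta(w)$, and stability of the image gives $\delta-\alpha_k\in\Delta(w)$. Simple roots take the value $0$ or $1$ on $Z_w$, so Proposition \ref{P:aJ} completes the proof.
\end{proof}

\section{Flexibility and rigidity}\label{S:main}

The equivalence of (b), (c) and (d) below, with the last sentence, is \cite[Theorem 4.1]{R}.

\begin{theorem}\label{T:main}
For a cominuscule variety $X=G/P$ and $w\in W^\fp\setminus\{1,w_0\}$, the following are equivalent:
\begin{enumerate}
\item[(a)] the tableau $A_w$ contains no map of rank one;
\item[(b)] $\cO_w=0$;
\item[(c)] the Schubert system $\cB_w$ is rigid;
\item[(d)] the class $\xi_w$ is Schubert rigid.
\end{enumerate}
In particular, $\cB_w$ has nontrivial algebraic integrals whenever $\cO_w\ne0$.
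\end{theorem}

\begin{corollary}\label{C:Schur}
These conditions are also equivalent to the rigidity of $\cR_w$, and to the Schur rigidity of $\xi_w$.
\end{corollary}

\begin{proof}
If (a) fails, use $\cB_w\subset\cR_w$. If (a) holds, then $\cB_w=\cR_w$ by Proposition \ref{P:RB}.
\end{proof}

\subsection{Outline of the proof of Theorem \ref{T:main}}
In Section \ref{S:flex} we show, by explicit formulas, that (b), (c) and (d) all fail when (a) fails. In Section \ref{S:rigid} we show, by solving the linearized system, that they all hold when (a) holds.

\subsection{Proof of Theorem \ref{T:main} when $A_w$ contains a rank one map}\label{S:flex}
Take $u,\gamma,\delta$ as in Lemma \ref{L:rank1}.

\subsubsection*{A nonzero obstruction}
The monomial $x_\gamma e_{-\delta}\in\cP$ lies in $\gbar$, while $x_\gamma^3e_{-\delta}$ does not. So for some $k\in\{1,2\}$ we have $x_\gamma^ke_{-\delta}\in\gbar$ and $x_\gamma^{k+1}e_{-\delta}\notin\gbar$. By \eqref{E:H1} the latter monomial defines a nonzero class in $H^1$. Its weight is $(k+1)\gamma-\delta$, so its bidegree is $(k,k\sfa-1)$. Hence $\cO_w\ne0$.

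\subsubsection*{Algebraic integrals}
Put $c=e_{-\gamma}$ and $K=\ker x_\gamma$. Then $\fn=\bC c\oplus K$, $uK\subset\fn$ and $uc\notin\fn$. For an integer $m\ge1$ define $F:\fn\to V$ by
\begin{equation}\label{E:F}
 F(sc+y)=\exp(s^mu)\,y+\int_0^s\exp(t^mu)\,c\ dt\qquad(s\in\bC,\ y\in K).
\end{equation}
This map is polynomial, because $u$ is nilpotent, and
\begin{equation}\label{E:contact}
 F(x)=x+O(|x|^{m+1}).
\end{equation}
So the Zariski closure $Y_m\subset X$ of its image is an irreducible variety of dimension $|w|$. The derivatives
\[
 \partial_sF=\exp(s^mu)\,(c+ms^{m-1}uy),\qquad
 \partial_{y'}F=\exp(s^mu)\,y'\quad(y'\in K)
\]
all lie in the plane $\exp(s^mu)\,\fn\in B_w$. Thus the tangent space at a general point of $Y_m$ belongs to $\cB_w$. Since $\cB_w$ is closed, $Y_m$ is an integral variety.

\subsubsection*{Nontriviality}
Modulo $\fn$, the lowest order term of $F(sc)$ is $s^{m+1}uc/(m+1)\ne0$. Hence $Y_m\ne X_w$.

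Embed $X$ equivariantly in a projective space. Then $X_w$, and with it every translate $gX_w$, is cut out by forms of degree at most some $d$. The embedding of $V$ is given by polynomials of degree at most some $e$. So each $gX_w\cap V$ is cut out by polynomials $Q$ of degree at most $de$.

Let $m\ge de$, and suppose that $Y_m=gX_w$. For each such $Q$ and $x\in\fn$, \eqref{E:contact} gives
\[
 0=Q(F(x))=Q(x)+O(|x|^{m+1}).
\]
As $\deg Q\le m$, it follows that $Q$ vanishes on $\fn$. Then $X_w\subset gX_w=Y_m$, which is impossible for distinct irreducible varieties of equal dimension. So $Y_m$ is a nontrivial integral variety, and its smooth locus is a nontrivial integral manifold. \qed

\begin{remark}
In \cite[Definition 4.6]{R}, the hypothesis $\cO_w\ne0$ is expressed as the failure of one of two conditions $\sfH_1$, $\sfH_2$, at a pair of roots $(\beta,\gamma)$ or $(\varepsilon,\gamma)$ respectively. From that starting point one may take $u=e_{-\beta}$ or $u=[e_\varepsilon,e_{-\gamma}]$. In both cases $u$ is a nonzero element of $\fg_{0,-1}$ that kills each root vector of $\fg_{-1,-\sfa}$ other than $e_{-\gamma}$, so it induces a map of rank one. Thus \eqref{E:F} replaces both constructions of \cite{R}. The next subsection replaces the rigidity theorem that \cite{R} quotes from \cite{RT}.
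\end{remark}

\subsection{Proof of Theorem \ref{T:main} when $A_w$ contains no rank one map}\label{S:rigid}
The polynomial solutions of the linearization of $\cB_w$ along $\fn$ form the graded space
\[
 \cS=\{f\in\cP\mid d_xf\in A_w\text{ for all }x\in\fn\}.
\]
By \eqref{E:dzeta} we have $\gbar\subset\cS$. The two spaces agree in degrees zero and one.

\begin{lemma}\label{L:finite}
The space $\cS$ is an $\fs$--submodule of $\cP$. If \textup{(a)} holds, it is finite dimensional.
\end{lemma}

\begin{proof}
Let $\zeta\in\fs$ and $f\in\cS$, and lift $f$ to a polynomial map $\tilde f:\fn\to V$. Differentiating \eqref{E:action} gives, modulo $\fn$,
\[
 d_x(\zeta\cdot f)=d^2_xf\big(\hat\zeta(x),\,\cdot\,\big)
 +\big(d_xf\circ d_x\hat\zeta-d_x\hat\zeta\circ d_xf\big)
 -d^2_x\hat\zeta\big(\tilde f(x),\,\cdot\,\big).
\]
The first term is a directional derivative of the $A_w$--valued function $df$. By \eqref{E:dzeta}, the second is induced by a commutator of two elements of $\fg_0$, and the third by a directional derivative of a $\fg_0$--valued function. So all three lie in $A_w$.

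The equation defining $\cS$ reads $\sigma(\partial)f=0$, where
\[
 \sigma(\ell):V/\fn\to\Hom(\fn,V/\fn)/A_w,\qquad v\mapsto\ell\otimes v,
\]
is a matrix of linear forms in $\ell\in\fn^*$. Condition (a) says that $\sigma(\ell)$ is injective for every $\ell\ne0$. By the Nullstellensatz, the minors of $\sigma$ of size $\dim V/\fn$ then generate an ideal containing all forms of some degree $k$. By Cramer's rule each of these minors, viewed as a differential operator, annihilates $\cS$. So every element of $\cS$ has degree less than $k$.
\end{proof}

\begin{proposition}\label{P:key}
If \textup{(a)} holds, then $\cS=\gbar$.
\end{proposition}

\begin{proof}
Let $\eta$ range over the simple roots of $\fb'$. If $\eta(Z)\le0$, then the minimal parabolic subalgebra $\fb'\oplus\fg_{-\eta}$ still meets $V$ in $\fn$, and so lies in $\fs$ by \eqref{E:tangent}. Hence $\fs$ contains the reductive algebra $\fl$ generated by $\fh$ and the $\fg_{\pm\eta}$ with $\eta(Z)\le0$. As $\cS$ is finite dimensional and $\fh$ acts diagonalizably, Weyl's theorem gives an $\fl$--stable decomposition $\cS=\gbar\oplus\cC$.

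Suppose that $\cC\ne0$. By Lie's theorem there is a nonzero $f\in\cC$ whose class in $\cS/\gbar$ is a $\fb'$--eigenvector. Then $f$ is a $Z$--eigenvector outside $\gbar$, so it is homogeneous of some degree $k\ge2$. Moreover $e_\eta\cdot f\in\gbar$ for every $\eta$.
\begin{itemize}
\item If $\eta(Z)\le0$, then $e_\eta\cdot f\in\gbar\cap\cC=0$.
\item If $\eta(Z)=1$, then $e_\eta\cdot f\in\gbar$ is homogeneous of degree $k+1\ge3$, so it is zero.
\end{itemize}
The $e_\eta$ generate the nilradical of $\fb'$, which contains $\fn$. Therefore $\partial_yf=0$ for all $y\in\fn$, contradicting $k\ge2$.
\end{proof}

Assume (a) for the rest of this section.

\subsubsection*{Vanishing of the obstruction}
By \eqref{E:H1}, a class in either summand of $\cO_w$ is represented by a homogeneous $f$ of degree two or three with all $\partial_yf\in\gbar\subset\cS$. The function $df$ vanishes at the origin, and its partial derivatives $d(\partial_yf)$ take values in $A_w$. So $df$ takes values in $A_w$. That is, $f\in\cS=\gbar$, and the class is zero.

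\subsubsection*{Rigidity}
Let $M$ be a connected integral manifold of $\cB_w$. After translating by $G$ we may assume that $o\in M$ and $T_oM=\fn$. Identify $V/\fn$ with a complement of $\fn$ in $V$. Near $o$, the manifold $M$ is the graph of a holomorphic map $f=f_2+f_3+\cdots$, with $f_k\in\cP$ homogeneous of degree $k$.

Suppose that $f\ne0$, and let $f_k$ be its first nonzero term. For $x\in\fn$ and small $t$, the graph of
\[
 d_{tx}f=t^{k-1}d_xf_k+O(t^k)
\]
is a point of $B_w$. The leading coefficient $d_xf_k$ therefore lies in the tangent space $A_w$ of the smooth variety $B_w$. Hence $f_k\in\cS=\gbar$, which forces $k=2$ and $f_2=\bar\zeta$ for some $\zeta\in\fg_1$.

The element $\exp\zeta\in G$ acts near $o$ by $x\mapsto x-\hat\zeta(x)+O(|x|^3)$. It carries $M$ to an integral manifold which, near $o$, is the graph of a map vanishing to order three. By the previous paragraph that map is zero.

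In all cases, then, a nonempty open subset of $M$ lies in some $gX_w$. By the identity theorem $M\subset gX_w$, which proves (c). The smooth locus of an irreducible variety is connected and dense, so (d) follows. \qed

\appendix
\section{Two computations with roots}

No sum of two roots of $\fg_1$ is a root. So for $\mu,\mu'\in\Delta(\fg_1)$ the theory of root strings gives
\begin{equation}\label{E:pos}
 (\mu,\mu')\ge0,\quad\text{with strict inequality if and only if }\mu-\mu'\in\Delta\cup\{0\}.
\end{equation}

\subsection{Proof of Proposition \ref{P:aJ}}\label{S:aJ}
The algebra $\fs\supset\fb'$ is parabolic. Let $Z'\in\fh$ be its grading element. Thus $\fs$ is the sum of the nonnegative eigenspaces of $Z'$, and its nilradical lies in $\fb'$ and is generated by the $1$--eigenspace. Let $\beta=\alpha_j$ with $j\ne\tti$. Then $\beta(Z')$ is a nonnegative integer, which is positive exactly when $j\in\ttJ$. We claim that $\beta(Z')\le1$.

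If not, $\beta$ is a sum of two roots of the nilradical. Both lie in $w\Delta^+$, and one is negative because $\beta$ is simple. So $\beta=\delta-\alpha$, where $\alpha\in\Delta(w)$, $\delta\in\Delta(\fg_1)\setminus\Delta(w)$ and $e_\alpha\notin\fs$. By \eqref{E:field} there are $\gamma_1,\gamma_2\in\Delta(w)$ with
\[
 [e_{-\gamma_1},[e_{-\gamma_2},e_\alpha]]=[e_{-\gamma_2},[e_{-\gamma_1},e_\alpha]]\notin\fn .
\]
Neither inner bracket can lie in $\fb_0$, so both $\gamma_i-\alpha$ are positive roots. Also $\delta'=\gamma_1+\gamma_2-\alpha\in\Delta(\fg_1)$, and \eqref{E:pos} gives
\[
 (\delta,\gamma_1+\gamma_2)=(\delta,\alpha)+(\delta,\delta')>0 .
\]
Hence $\delta-\gamma_i$ is a root of $\fg_0$ for some $i$. It lies in $w\Delta^+$, as $\delta$ and $-\gamma_i$ do, so it is positive by \eqref{E:b'}. Now $\beta=(\delta-\gamma_i)+(\gamma_i-\alpha)$ contradicts the simplicity of $\beta$.

The claim shows that $Z'=Z_w-\sfa Z$ for an integer $\sfa$. Together with $\fn=\fs\cap V\neq0$, this gives the descriptions of $\Delta(w)$ and $\fs$, and $\sfa\ge0$. The integer is unique because $\fn\ne V$ and the eigenvalues of $Z_w$ on $\fg_1$ are consecutive integers. \qed

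\subsection{The Schur system versus the Schubert system}
The following corresponds to \cite[Theorem 8.1]{RT}. As in \cite{H1,H2}, we compare tangent spaces.

\begin{proposition}\label{P:RB}
If $A_w$ contains no map of rank one, then $R_w=B_w$.
\end{proposition}

\begin{proof}
Let $\omega$ span $\tw^{|w|}\fn$. The differential of the Pl\"ucker embedding is an injection $\phi\mapsto\phi\,\omega$ of $\Hom(\fn,V/\fn)$ into $(\tw^{|w|}V)/\bC\omega$. The preimage $A'$ of $\bI_w/\bC\omega$ is a $\fb_0$--module, and $A_w\subset T_\fn R_w\subset A'$. Every irreducible component of $R_w$ is $G_0$--stable, and so contains the unique closed orbit $B_w\subset\bP\bI_w$. It therefore suffices to show that $A'=A_w$.

\smallskip
\emph{Step 1: $A'$ contains no map of rank one.} Otherwise, by Borel's theorem, it contains one, $\phi$, that is a $\fb_0$--eigenvector. The weight vector $\omega'\in\bI_w$ representing $\phi\,\omega$ is not highest, so $0\ne e_\beta\,\omega'\in\bC\omega$ for some simple root $\beta$ of $\fg_0$. The weight space of $\bI_w$ containing $\omega'$ is then spanned by $e_{-\beta}\,\omega$. Thus $\phi\in A_w$, a contradiction.

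\smallskip
\emph{Step 2: every weight of $A'$ is a root.} The weight $-\beta$ subspace of $\Hom(\fn,V/\fn)$ has basis $x_\alpha\otimes e_{-\alpha-\beta}$, with $\alpha$ in the set $D_\beta$ of \eqref{E:D}. Suppose that $\beta$ is not a root and that $\alpha,\alpha'\in D_\beta$. By \eqref{E:pos}, $(\alpha,\alpha+\beta)=0\le(\alpha,\alpha'+\beta)$, so $(\alpha,\alpha-\alpha')\le0$. Adding the symmetric inequality gives $\alpha=\alpha'$. So this weight space consists of maps of rank at most one, and Step 1 applies.

\smallskip
\emph{Step 3.} Let $\beta$ be a root of $\fg_0$, and let $\phi\in A'$ have weight $-\beta$. Let $\phi_0\in A_w$ be induced by $e_{-\beta}$, and write $\phi(e_{-\alpha})=c_\alpha\,\phi_0(e_{-\alpha})$ for $\alpha\in D_\beta$. We show that all the $c_\alpha$, with at most one exception, have a common value $c$. Then $\phi-c\phi_0$ has rank at most one, so $\phi=c\phi_0\in A_w$ by Step 1.

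Let $\alpha\ne\alpha'$ in $D_\beta$ satisfy $\langle\alpha,\beta^\vee\rangle=\langle\alpha',\beta^\vee\rangle=-1$. By \eqref{E:pos}, $(\alpha,\alpha')\ge-(\alpha,\beta)>0$. So $\nu=\alpha'-\alpha$ is a root, which we may take to be positive, and it is orthogonal to $\beta$. Either $(\nu,\alpha')>0$ or $(\nu,\alpha)<0$, and accordingly
\[
 \langle\nu-\beta,(\alpha')^\vee\rangle\ge2\qquad\text{or}\qquad\langle\nu+\beta,\alpha^\vee\rangle\le-2 .
\]
If $\nu-\beta$ were a root, its reflection $\nu+\beta$ would be one too. Reflecting in $\alpha'$ or $\alpha$ would then give a root $\mu$ with $|\mu(Z)|\ge2$, which is impossible. By Step 2, $e_\nu$ therefore annihilates $\psi=\phi-c_{\alpha'}\phi_0$. Hence $\psi([e_\nu,e_{-\alpha'}])=e_\nu\,\psi(e_{-\alpha'})=0$; that is, $c_\alpha=c_{\alpha'}$.

Since $\fg$ is not of type $G_2$, any $\alpha\in D_\beta$ with $\langle\alpha,\beta^\vee\rangle\ne-1$ equals $\kappa-\beta$ or $\kappa$ for a string $\kappa-\beta,\kappa,\kappa+\beta$ in $\Delta(\fg_1)$, where $\kappa\perp\beta$ and $|\kappa|=|\beta|$. There is at most one such string, because $0\le(\kappa+\beta,\kappa'-\beta)=(\kappa,\kappa')-|\beta|^2$ forces $\kappa=\kappa'$. By \eqref{E:D}, $\kappa-\beta$ and $\kappa$ cannot both lie in $D_\beta$. So there is at most one exception.
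\end{proof}

\end{document}
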